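\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\Krel}{K^{\mathsf{rel}}}
\newcommand{\dH}{\delta^{\mathsf{H}}}
\newcommand{\dHK}{\delta^{\mathsf{HK}}}
\newcommand{\dLP}{\delta^{\mathsf{LP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}[1]{&&(\text{#1})}

\title[Generalized Kantorovich-Rubinstein Duality from a Subgradient]
{Generalized Kantorovich-Rubinstein Duality\\ from a Single Subgradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

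\begin{document}

\begin{abstract}
A quantitative modality induces two distances, one defined by couplings
and one by price functions. Wild, Schr\"oder, Nora, K\"onig and Forster
have shown that the two agree for the L\'evy-Prokhorov distance and for
the Hausdorff-Kantorovich distance on convex sets of distributions, in
both the discrete and the Radon setting. We derive all of these
dualities from one short argument, which takes a subgradient of a convex
function on a finite-dimensional simplex and uses its entries as prices.
The argument needs neither functional analysis nor a minimax theorem,
and it yields the classical duality theorems of Kantorovich and Strassen
in the required form instead of assuming them. It also gives the duality
for convex sets over fuzzy relations, which the above authors leave
open.
\end{abstract}

\maketitle

\section{Introduction}

A behavioural distance on probabilistic systems is built from a distance
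on their one-step behaviours. These are probability distributions or, in
the presence of nondeterminism, convex sets of distributions. Such a
one-step distance often has two descriptions: as an infimum over
\emph{couplings}, which certify upper bounds, and as a supremum over
\emph{price functions}, which certify lower bounds. Both make sense for
general functors once a quantitative modality has been
chosen~\cite{BBKK,WS}. Wild et al.~\cite{WSNKF} speak of
\emph{generalized Kantorovich-Rubinstein duality} when the same modality
gives the same distance on both sides. Their main result is that this
happens for the \emph{L\'evy-Prokhorov} distance and for the
\emph{convex powerset}. They treat finitely supported distributions and
Radon measures in both cases, and also fuzzy relations between sets in
the first case.

Their proofs draw on several theories. For L\'evy-Prokhorov distance,
the discrete case uses the structure of optimal transport
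plans~\cite[Theorem~5.10]{Villani09}, and the Radon case uses Strassen's
theorem~\cite{Strassen,Dudley}. For the convex powerset, measures are
embedded into the dual of a space of Lipschitz functions and separated
by means of the Banach-Alaoglu and Hahn-Banach theorems. Kellerer's
duality theorem~\cite{Kellerer} then provides the link to couplings of
Radon measures.

We obtain all of these results from one formula for the cost of
transport from a convex set~$A$ of measures to a single measure~$\nu$
(Theorem~\ref{thm:core}). The idea is easiest to see when~$\nu$ is
supported on finitely many points $y_1,\dots,y_n$. Let $\varphi(p)$ be
the least cost of meeting demands $p_1,\dots,p_n$ at these points when
the supply may be chosen freely from~$A$. Since~$A$ is convex, so
is~$\varphi$, and hence~$\varphi$ has a subgradient~$b$ at~$\nu$. We
announce the price~$b_i$ at~$y_i$ and let every producer ship to a point
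where price minus transport cost is largest. Whatever the supply
$\mu\in A$, the outcome is a transport plan for \emph{some} demand~$p$,
and the subgradient inequality at this~$p$ is the inequality needed for
duality. A Radon measure is treated in the same way, with small cells in
place of the points~$y_i$.

The duality for L\'evy-Prokhorov distance (Theorem~\ref{thm:lp}) follows
by passing to level sets, and the one for the convex powerset
(Theorem~\ref{thm:convex}) by exchanging two suprema. We use only basic
measure theory, and we include the few lines that produce the
subgradient. As the argument never uses the axioms of a metric, it also
settles the question on fuzzy relations raised
in~\cite[Section~7]{WSNKF}.

\subsubsection*{Related Work}
The shortest earlier arguments for convex sets known to us rest on a
minimax theorem or on duality in normed spaces. Goubault-Larrecq uses a
minimax theorem to identify spaces of previsions isometrically with
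convex powerdomains~\cite{GL}. Li and Lin combine such a theorem with
classical duality to compare weakly compact convex sets of measures by
their upper expectations~\cite{LiLin}. Laschos et al.\ separate a
measure from a convex set by minimum norm duality~\cite{Laschos}. On
these routes, one general theorem produces a price function that works
for the whole convex set, and a second one, classical
Kantorovich-Rubinstein duality, is needed to reach couplings. Here a
single finite-dimensional step does both jobs. For L\'evy-Prokhorov
distance, Forster et al.~\cite{Forster} generalize the discrete
price-function-based description to modalities given by Sugeno
integrals, and Schay~\cite{Schay} derives the coupling-based description
from linear programming duality.

The ingredients of our proof are classical. Reading prices as
subgradients of an optimal value is standard in convex
analysis~\cite{Rockafellar}. Savar\'e and Sodini~\cite{SS} prove
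Kantorovich duality from the convexity of the transport cost, using the
Fenchel-Moreau theorem on spaces of measures, and Korman, McCann and
Seis~\cite{KMS} give an elementary approach to transport duality by
penalization. The sets of producers that ship to the same point are the
Laguerre cells of semi-discrete transport~\cite{AHA}. Our contribution
is to combine these ideas by perturbing finitely many masses of one
marginal while the other marginal ranges over a convex set. Among the
auxiliary steps, Lemmas~\ref{lem:envelope} and~\ref{lem:hausdorff}
follow~\cite{WS}, the level set argument in Lemma~\ref{lem:rectangle} is
the usual one for two-valued costs~\cite[Theorem~1.27]{Villani03}, and
the two-valued price functions in Theorem~\ref{thm:lp} are adapted
from~\cite{WSNKF}. All of these steps are proved below.

\section{Preliminaries}

We fix notation that covers the discrete and the Radon setting at once.

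\subsubsection*{Spaces and measures}
A \emph{space} is a pseudometric space with distances in $[0,1]$.
Products of spaces carry the supremum distance. A \emph{predicate} on a
space~$X$ is a Borel map $X\to[0,1]$. A \emph{fuzzy relation} between
spaces $X$ and~$Y$ is a \emph{uniformly continuous} map
$r\colon X\times Y\to[0,1]$, and its converse is $r^\circ(y,x)=r(x,y)$.
By a \emph{pseudometric on} a space~$X$ we mean a fuzzy relation
$d\colon X\times X\to[0,1]$ that satisfies the pseudometric axioms.

A finite Borel measure is \emph{Radon} if the measure of each Borel set
is the supremum of the measures of its compact Borel subsets.
Restrictions to Borel sets, nonnegative linear combinations and products
of Radon measures are Radon measures
(e.g.~\cite[Chapter~7]{Bogachev}). Products are defined on all Borel
sets because each factor is concentrated on a closed separable subspace.
We write $\Rad(X)$ for the set of Radon probability measures on~$X$, and
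$\mathcal{C}^{\Rad}(X)$ for the set of nonempty convex subsets of
$\Rad(X)$.

A \emph{coupling} of $\mu\in\Rad(X)$ and $\nu\in\Rad(Y)$ is a measure
$\rho\in\Rad(X\times Y)$ with marginals $\mu$ and~$\nu$, for instance
$\mu\otimes\nu$. A coupling of $A\in\mathcal{C}^{\Rad}(X)$ and
$B\in\mathcal{C}^{\Rad}(Y)$ is a set $C\in\mathcal{C}^{\Rad}(X\times Y)$
whose sets of first and second marginals are $A$ and~$B$, respectively.
In either case, $\Gamma(s,t)$ denotes the set of couplings of $s$
and~$t$.

\subsubsection*{Modalities and distances}
We use four modalities, all monotone in the predicate~$f$. On measures,
we have \emph{expectation} $\E(f)(\mu)=\E_\mu(f)=\int f\,\mathrm{d}\mu$
and the modality \emph{generally}~\cite{SP},
\[
  \G(f)(\mu)=\inf\{\eps\ge0\mid\mu(f>\eps)\le\eps\}.
\]
On convex sets, we have the mutually dual modalities
\[
  \Diamond(f)(A)=\sup_{\mu\in A}\E_\mu(f)
  \qquad\text{and}\qquad
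  \Box(f)(A)=\inf_{\mu\in A}\E_\mu(f).
\]
A pair $(f,g)$ of predicates on $X$ and~$Y$ is \emph{$r$-nonexpansive}
if $g(y)-f(x)\le r(x,y)$ for all $x,y$. A map $h\colon X\to[0,1]$ is
\emph{$d$-nonexpansive} if $|h(x)-h(y)|\le d(x,y)$ for all $x,y$; such a
map is continuous, hence a predicate. The coupling-based and
price-function-based distances of a modality~$\lambda$ are
\begin{align*}
  W_\lambda(r)(s,t)&=\inf\{\lambda(r)(c)\mid c\in\Gamma(s,t)\},\\
  \Krel_\lambda(r)(s,t)&=\sup\{\lambda(g)(t)-\lambda(f)(s)\mid
     (f,g)\text{ $r$-nonexpansive}\},\\
  K_\lambda(d)(s,t)&=\sup\{|\lambda(h)(t)-\lambda(h)(s)|\mid
     h\text{ $d$-nonexpansive}\}.
\end{align*}
The pair $(0,0)$ shows that $\Krel_\lambda(r)\ge0$, so it makes no
difference whether the subtraction is truncated at~$0$. Swapping
coordinates shows that $W_\lambda(r^\circ)(t,s)=W_\lambda(r)(s,t)$. In
particular, $W_\lambda(d)$ is symmetric.

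\begin{rem}\label{rem:settings}
Both settings of~\cite{WSNKF} are instances of these definitions. For
the \emph{Radon setting}, take~$d$ to be the distance of the space~$X$
itself. The Manhattan product used there has the same Radon measures as
our product. For the \emph{discrete setting}, give sets $X,Y$ the
discrete metric. Then every map $X\to[0,1]$ is a predicate, every map
$X\times Y\to[0,1]$ is a fuzzy relation, and every finitely supported
distribution is Radon. A coupling of finitely supported distributions is
concentrated on the product of their supports. So on finitely supported
distributions, and on convex sets of them, the above distances are those
defined for the set functors $\mathcal{D}$ and~$\mathcal{C}$.
\end{rem}

Over a pseudometric, a pair of price functions can be merged into one:

\begin{lem}\label{lem:envelope}
For each of the above modalities~$\lambda$ and every pseudometric~$d$,
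\[
  K_\lambda(d)(s,t)=
  \max\bigl(\Krel_\lambda(d)(s,t),\,\Krel_\lambda(d)(t,s)\bigr).
\]
\end{lem}
\begin{proof}
If $h$ is $d$-nonexpansive, then so is the pair $(h,h)$, which
gives~`$\le$'. Conversely, let $(f,g)$ be $d$-nonexpansive and put
$h(y)=\inf_x(f(x)+d(x,y))$. Then $g\le h\le f$, and $h$ is
$d$-nonexpansive by the triangle inequality. By monotonicity,
$\lambda(g)(t)-\lambda(f)(s)\le\lambda(h)(t)-\lambda(h)(s)$, and
likewise with $s$ and~$t$ interchanged.
\end{proof}

\section{Duality}

We need the fact that a convex function on a simplex has a subgradient
at every interior point~\cite[Theorem~23.4]{Rockafellar}, and include a
proof for completeness. For a finite set~$I$, let
$\Delta_I\subseteq\R^I$ be the set of probability vectors.

\begin{lem}\label{lem:subgradient}
Let $\varphi\colon\Delta_I\to[0,1]$ be convex, and let all entries of
$m\in\Delta_I$ be positive. Then there is $b\in\R^I$ such that
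$\varphi(p)\ge\varphi(m)+b\cdot(p-m)$ for all $p\in\Delta_I$.
\end{lem}
\begin{proof}
Subtract $\varphi(m)$ and use all but one of the entries of $p-m$ as
coordinates. It then suffices to show the following: if
$D\subseteq\R^k$ is a bounded convex neighbourhood of~$0$ and
$\psi\colon D\to\R$ is convex and bounded below with $\psi(0)=0$, then
$\psi$ lies above a linear function.

We use induction on~$k$, the case $k=0$ being trivial. Write points as
$(z,t)\in\R^{k-1}\times\R$. By convexity, the slopes $\psi(0,t)/t$ for
$t<0$ are at most those for $t>0$. Pick~$\beta$ in between, so that
$\psi(0,t)\ge\beta t$ whenever $(0,t)\in D$. The function
$z\mapsto\inf\{\psi(z,t)-\beta t\mid(z,t)\in D\}$ on the projection
of~$D$ is convex, bounded below, and vanishes at~$0$. By induction it
lies above some $z\mapsto b'\cdot z$, whence
$\psi(z,t)\ge b'\cdot z+\beta t$.
\end{proof}

We can now carry out the argument sketched in the introduction.

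\begin{thm}\label{thm:core}
For every fuzzy relation $r\colon X\times Y\to[0,1]$, every
$A\in\mathcal{C}^{\Rad}(X)$ and every $\nu\in\Rad(Y)$,
\[
  \inf_{\mu\in A}W_\E(r)(\mu,\nu)
  =\sup\Bigl\{\E_\nu(g)-\sup_{\mu\in A}\E_\mu(f)\Bigm|
     (f,g)\text{ $r$-nonexpansive}\Bigr\}.
\]
\end{thm}
\begin{proof}
Integrating $g(y)-f(x)\le r(x,y)$ against $\rho\in\Gamma(\mu,\nu)$ gives
$\E_\nu(g)-\E_\mu(f)\le\E_\rho(r)$, which proves~`$\ge$'. For~`$\le$',
fix $\eta>0$.

\smallskip\noindent\emph{Cells.}
Take a compact Borel set of $\nu$-measure at least $1-\eta$. Cover it by
finitely many open balls, so small that each $r(x,-)$ varies by at
most~$\eta$ on each ball. Make the balls disjoint to obtain Borel sets
$Y_1,\dots,Y_n$, and let $Y_0$ be the rest of~$Y$, so that
$\nu(Y_0)\le\eta$. Put $m_i=\nu(Y_i)$ and $I=\{i\mid m_i>0\}$. For
$i\in I$, put
\[
  \nu_i=\tfrac1{m_i}\,\nu|_{Y_i}
  \qquad\text{and}\qquad
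  c_i(x)=\sup_{y\in Y_i}r(x,y).
\]
The $c_i$ are continuous because $r$ is uniformly continuous.

\smallskip\noindent\emph{Prices.}
For $p\in\Delta_I$, let
\[
  \varphi(p)=\inf_{\mu\in A}W_\E(r)\Bigl(\mu,\sum_{i\in I}p_i\nu_i\Bigr)
  \in[0,1].
\]
The left-hand side of the claim is $\varphi(m)$. The function~$\varphi$
is convex, since $A$ is convex and a mixture of couplings is a coupling
of the corresponding mixtures. Take~$b$ as in
Lemma~\ref{lem:subgradient}. Adding a constant to all~$b_i$ does not
change $b\cdot(p-m)$, so we may assume $\max_i b_i=1$. Define
\[
  f(x)=\max_{i\in I}\,(b_i-c_i(x)),\qquad
  g(y)=\begin{cases}
    \max(b_i-\eta,0)&\text{if $y\in Y_i$ with $i\in I\setminus\{0\}$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
Both take values in $[0,1]$ by the normalization of~$b$. The pair
$(f,g)$ is $r$-nonexpansive: $f(x)+r(x,y)$ is always nonnegative, and
for $y\in Y_i$ with $i\in I\setminus\{0\}$ it is at least
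$b_i-c_i(x)+r(x,y)\ge b_i-\eta$. Moreover, $m_0\le\eta$ and
$\max_i b_i=1$ give
\begin{equation}\label{eq:income}
  \E_\nu(g)\ge\sum_{i\in I\setminus\{0\}}m_i(b_i-\eta)\ge b\cdot m-2\eta.
\end{equation}

\smallskip\noindent\emph{Transport.}
Let $X_i$ be the Borel set of those~$x$ for which $i$ is the least index
attaining the maximum in $f(x)$. These sets partition~$X$. Given any
$\mu\in A$, put
\[
  p_i=\mu(X_i)\qquad\text{and}\qquad
  \rho=\sum_{i\in I}\mu|_{X_i}\otimes\nu_i.
\]
Then $\rho$ is a coupling of $\mu$ and $\sum_ip_i\nu_i$. It is
concentrated on the sets $X_i\times Y_i$, on which
$r(x,y)\le c_i(x)=b_i-f(x)$. Hence
$\varphi(p)\le\E_\rho(r)\le b\cdot p-\E_\mu(f)$, and so
\begin{align*}
  \varphi(m)
  &\le\varphi(p)+b\cdot(m-p)\by{choice of $b$}\\
  &\le b\cdot m-\E_\mu(f)\by{bound on $\varphi(p)$}\\
  &\le\E_\nu(g)-\E_\mu(f)+2\eta.\by{\ref{eq:income}}
\end{align*}
The pair $(f,g)$ does not depend on~$\mu$, so
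$\varphi(m)\le\E_\nu(g)-\sup_{\mu\in A}\E_\mu(f)+2\eta$. As $\eta$ was
arbitrary, the claim follows.
\end{proof}

\begin{rem}
In the discrete setting, no approximation is needed. One takes $\eta=0$
and lets $Y_1,\dots,Y_n$ be the singletons in the support of~$\nu$. The
proof then shows that the supremum is attained, even if $X$ is infinite
and $A$ is not closed.
\end{rem}

Classical Kantorovich-Rubinstein duality is the case where $A$ is a
singleton:

\begin{cor}\label{cor:classical}
We have $\Krel_\E(r)=W_\E(r)$ for every fuzzy relation~$r$, and
$K_\E(d)=W_\E(d)$ for every pseudometric~$d$.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{thm:core} for $A=\{\mu\}$. The second
follows by Lemma~\ref{lem:envelope} and symmetry of $W_\E(d)$.
\end{proof}

\section{L\'evy-Prokhorov Distance}

Let $r\colon X\times Y\to[0,1]$ be a fuzzy relation, $\mu\in\Rad(X)$ and
$\nu\in\Rad(Y)$. For $V\subseteq X$, let $V^r_\eps$ be the closed set
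$\{y\mid\inf_{x\in V}r(x,y)\le\eps\}$. The \emph{L\'evy-Prokhorov
distance} is
\[
  \dLP(r)(\mu,\nu)=\inf\{\eps\ge0\mid
    \mu(V)\le\nu(V^r_\eps)+\eps\text{ for all Borel }V\subseteq X\}.
\]
We first show that a large value of $W_\G$ is always due to two heavy
sets that lie far apart.

\begin{lem}\label{lem:rectangle}
If $0<\eps<W_\G(r)(\mu,\nu)$, then there are Borel sets $V\subseteq X$
and $U\subseteq Y$ such that $r>\eps$ on $V\times U$ and
$\mu(V)+\nu(U)>1+\eps$.
\end{lem}
\begin{proof}
Pick $\gamma$ with $\eps<\gamma<W_\G(r)(\mu,\nu)$, and consider the
fuzzy relation
\[
  r'=\min\Bigl(1,\max\Bigl(0,\frac{r-\eps}{\gamma-\eps}\Bigr)\Bigr).
\]
Every $\rho\in\Gamma(\mu,\nu)$ has $\G(r)(\rho)>\gamma$, and therefore
$\E_\rho(r')\ge\rho(r>\gamma)>\gamma$. So
$W_\E(r')(\mu,\nu)\ge\gamma>\eps$, and Corollary~\ref{cor:classical}
provides an $r'$-nonexpansive pair $(f,g)$ with
\[
  \eps<\E_\nu(g)-\E_\mu(f)
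  =\int_0^1\bigl(\nu(g>t)-\mu(f>t)\bigr)\,\mathrm{d}t.
\]
Choose $t$ at which the integrand exceeds~$\eps$, and put $V=\{f\le t\}$
and $U=\{g>t\}$. Then $\mu(V)+\nu(U)>1+\eps$. On $V\times U$ we have
$r'(x,y)\ge g(y)-f(x)>0$, that is, $r(x,y)>\eps$.
\end{proof}

Two such sets also force the other two distances to be large, which
gives the first duality.

\begin{thm}\label{thm:lp}
For every fuzzy relation~$r$ and every pseudometric~$d$,
\[
  \dLP(r)=\Krel_\G(r)=W_\G(r)
  \qquad\text{and}\qquad
  \dLP(d)=K_\G(d)=W_\G(d).
\]
\end{thm}
\begin{proof}
Fix $\mu$ and~$\nu$. We first show that $\dLP(r)$ and $\Krel_\G(r)$ are
at most $W_\G(r)$. Let $\rho\in\Gamma(\mu,\nu)$ and $\beta\ge0$ satisfy
$\rho(r>\beta)\le\beta$. If $x\in V$, then $y\in V^r_\beta$ or
$r(x,y)>\beta$. Hence $\mu(V)\le\nu(V^r_\beta)+\beta$ for all Borel~$V$,
that is, $\dLP(r)(\mu,\nu)\le\beta$. Next, let $(f,g)$ be
$r$-nonexpansive and $\mu(f>\alpha)\le\alpha$. If $g(y)>\alpha+\beta$,
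then $f(x)>\alpha$ or $r(x,y)>\beta$. Hence
$\nu(g>\alpha+\beta)\le\alpha+\beta$, and so
$\G(g)(\nu)\le\G(f)(\mu)+\beta$. Taking infima over $\beta$ and~$\rho$
gives both bounds.

For the converse, let $0<\eps<W_\G(r)(\mu,\nu)$, and take $V,U$ as in
Lemma~\ref{lem:rectangle}. For $0\le\beta<\eps$, the set $V^r_\beta$ is
disjoint from~$U$, so
\[
  \nu(V^r_\beta)+\beta<1-\nu(U)+\eps<\mu(V).
\]
Thus $\dLP(r)(\mu,\nu)\ge\eps$. Now put $a=1-\mu(V)$, so that
$a+\eps<\nu(U)\le1$, and define predicates
\[
  f=a+\eps\cdot\mathbf{1}_{X\setminus V}
  \qquad\text{and}\qquad
  g=(a+\eps)\cdot\mathbf{1}_U.
\]
The difference $g(y)-f(x)$ equals~$\eps$ on $V\times U$ and is
nonpositive elsewhere, so $(f,g)$ is $r$-nonexpansive. We have
$\G(f)(\mu)\le a$ because $\mu(f>a)=a$. We have $\G(g)(\nu)\ge a+\eps$
because $\nu(g>\alpha)=\nu(U)>\alpha$ whenever $0\le\alpha<a+\eps$. Thus
$\Krel_\G(r)(\mu,\nu)\ge\eps$.

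The claim on~$d$ follows by Lemma~\ref{lem:envelope} and symmetry of
$W_\G(d)$.
\end{proof}

\section{Convex Powerset Functor}

For $A\in\mathcal{C}^{\Rad}(X)$, $B\in\mathcal{C}^{\Rad}(Y)$ and a map
$e\colon\Rad(X)\times\Rad(Y)\to[0,1]$, the \emph{Hausdorff distance} is
\[
  \dH(e)(A,B)=\max\Bigl(\sup_{\nu\in B}\inf_{\mu\in A}e(\mu,\nu),\;
     \sup_{\mu\in A}\inf_{\nu\in B}e(\mu,\nu)\Bigr).
\]
The \emph{Hausdorff-Kantorovich distance} is $\dHK(d)=\dH(K_\E(d))$. We
begin with the coupling-based side.

\begin{lem}\label{lem:hausdorff}
We have $W_\Diamond(r)=\dH(W_\E(r))$ for every fuzzy relation~$r$.
\end{lem}
\begin{proof}
If $C\in\Gamma(A,B)$, then every element of~$A$ is coupled to some
element of~$B$ by a member of~$C$, and vice versa. These couplings cost
at most $\Diamond(r)(C)$, which gives~`$\ge$'. Conversely, let
$t>\dH(W_\E(r))(A,B)$ and put
\[
  C=\{\rho\mid\rho\in\Gamma(\mu,\nu)\text{ for some }\mu\in A,\ \nu\in B,
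      \text{ and }\E_\rho(r)\le t\}.
\]
This set is convex, and by the choice of~$t$ its sets of marginals are
all of $A$ and~$B$. So $W_\Diamond(r)(A,B)\le\Diamond(r)(C)\le t$.
\end{proof}

Theorem~\ref{thm:core} computes the two halves of this Hausdorff
distance, which gives the second duality.

\begin{thm}\label{thm:convex}
For every pseudometric~$d$ and every fuzzy relation~$r$,
\[
  \dHK(d)=K_\Diamond(d)=W_\Diamond(d)
  \qquad\text{and}\qquad
  \max\bigl(\Krel_\Diamond(r),\Krel_\Box(r)\bigr)=W_\Diamond(r).
\]
\end{thm}
\begin{proof}
Take the supremum over $\nu\in B$ in Theorem~\ref{thm:core} and exchange
it with the supremum over $(f,g)$. The result is
\[
  \sup_{\nu\in B}\inf_{\mu\in A}W_\E(r)(\mu,\nu)=\Krel_\Diamond(r)(A,B).
\]
Applying this also to $r^\circ$, we obtain from
Lemma~\ref{lem:hausdorff} that
\begin{equation}\label{eq:halves}
  W_\Diamond(r)(A,B)=
  \max\bigl(\Krel_\Diamond(r)(A,B),\,\Krel_\Diamond(r^\circ)(B,A)\bigr).
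\end{equation}
For $r=d=d^\circ$, the right-hand side is $K_\Diamond(d)(A,B)$ by
Lemma~\ref{lem:envelope}, and the left-hand side is $\dHK(d)(A,B)$ by
Lemma~\ref{lem:hausdorff} and Corollary~\ref{cor:classical}. This proves
the first claim.

For the second claim, note that $(f,g)$ is $r$-nonexpansive iff
$(1-g,1-f)$ is $r^\circ$-nonexpansive, and that
\[
  \Box(g)(B)-\Box(f)(A)=\Diamond(1-f)(A)-\Diamond(1-g)(B).
\]
So the last term in~\eqref{eq:halves} equals $\Krel_\Box(r)(A,B)$.
\end{proof}

\section{Conclusions and Future Work}

By Remark~\ref{rem:settings}, Theorems~\ref{thm:lp} and~\ref{thm:convex}
contain all the duality theorems of~\cite[Sections~6 and~7]{WSNKF}. They
hold without separability or completeness of the space, and without
closedness or compactness of the convex sets. They also give the duality
for the convex powerset over arbitrary fuzzy relations between sets, and
both dualities for Radon measures over uniformly continuous relations.

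Uniform continuity is what allows finitely many cells to serve all
points of~$X$ at once. We have not addressed Borel relations in general,
and it would be interesting to know for which of them the duality for
convex sets of Radon measures persists.

\end{document}
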